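# A short proof of the Landau–Pekar limit for Wigner measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gautier proved that, in the mean-field limit, the Fröhlich dynamics transports Wigner measures along the Landau–Pekar flow. We give a short, self-contained proof. It uses no Gross transform, Strichartz estimates, compact Wick symbols or superposition principle. One Cauchy–Schwarz inequality controls the ultraviolet singularity. The limiting measure is identified by testing against the logarithm of the distance to a set moving with the flow.

## 1. The theorem

Let $d\ge2$ and $f(k)=|k|^{(1-d)/2}$. The phase space is $\mathcal Z=L^2(\mathbb R^d)\oplus L^2(\mathbb R^d)$, with points $z=(u,\alpha)$. The energy space $\mathcal Z_1=H^1\oplus L^2$ has norm $\|z\|_1^2=\|z\|^2+\|\nabla u\|^2$. Topological terms refer to $\mathcal Z$ unless stated otherwise. Scalar products are antilinear on the left.

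The Landau–Pekar equations are
$$
i\partial_tu=-\Delta u+A_\alpha u,\qquad i\partial_t\alpha=\alpha+\sigma(u,u),\tag{1}
$$
where
$$
A_\alpha(x)=2\operatorname{Re}\int f(k)e^{ikx}\alpha(k)\,dk,\qquad 
\sigma(u,v)(k)=f(k)\int e^{-ikx}\,\overline{u(x)}v(x)\,dx .
$$
Their flow on $\mathcal Z_1$ is denoted by $\phi_t$. The free flow is $S_t=e^{it\Delta}\oplus e^{-it}$.

For $0<\varepsilon\le1$, let $c(\xi)=\psi(\xi_1)+a(\xi_2)$ be the annihilation operators on the bosonic Fock space $\mathcal H$ over $\mathcal Z$, scaled so that $[c(\xi),c^*(\eta)]=\varepsilon\langle\xi,\eta\rangle$. Put
$$
N_1=\int\psi_x^*\psi_x\,dx,\qquad N_2=\int a_k^*a_k\,dk,\qquad H_0=\int\psi_x^*(-\Delta)\psi_x\,dx+N_2,
$$
$$
\hat A_\Lambda(x)=\int_{|k|\le\Lambda}f(k)\big(e^{ikx}a_k+e^{-ikx}a_k^*\big)dk,\qquad V_\Lambda=\int\psi_x^*\hat A_\Lambda(x)\psi_x\,dx .
$$
On each eigenspace of $N_1$, the Fröhlich Hamiltonian $H$ is the form sum $H_0+V_\infty$. Equivalently, it is the resolvent limit of $H_\Lambda=H_0+V_\Lambda$. This is the operator that [G] writes in the Gross representation; see [GW] and [LMS, §3]. We construct both $H$ and $\phi_t$ in Section 2.

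For $\xi\in\mathcal Z$ set
$$
\ell_\xi(z)=\sqrt2\operatorname{Re}\langle\xi,z\rangle,\qquad e_\xi=e^{i\ell_\xi},\qquad 
\hat\ell_\xi=\frac{c(\xi)+c^*(\xi)}{\sqrt2},\qquad W(\xi)=e^{i\hat\ell_\xi}.
$$
Let $\rho_\varepsilon$ be density matrices and $\mu$ a Borel probability measure on $\mathcal Z$. We write $\rho_\varepsilon\to\mu$ along a sequence $\varepsilon\to0$ if $\operatorname{Tr}\rho_\varepsilon W(\xi)\to\int e_\xi\,d\mu$ for every $\xi$. These limits are the *Wigner measures* of the family, and they form the set $\mathscr M(\rho_\varepsilon)$.

**Theorem.** *Suppose that, for some $M$ and all $\varepsilon$,*
$$
\operatorname{Tr}\rho_\varepsilon N_1^n\le M^n\quad(n\in\mathbb N),\qquad \operatorname{Tr}\rho_\varepsilon H_0\le M.\tag{2}
$$
*Let $t\in\mathbb R$ and $\rho_\varepsilon(t)=e^{-itH/\varepsilon}\rho_\varepsilon e^{itH/\varepsilon}$. If $\rho_\varepsilon\to\mu_0$ along a sequence, then $\mu_0(\mathcal Z_1)=1$ and $\rho_\varepsilon(t)\to(\phi_t)_\#\mu_0$ along the same sequence. Moreover,*
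$$
\mathscr M(\rho_\varepsilon)=\{\mu_0\}\quad\Longrightarrow\quad \mathscr M(\rho_\varepsilon(t))=\{(\phi_t)_\#\mu_0\}.
$$

### Previous results

Leopold, Mitrouskas and Seiringer [LMS] derived (1) in $d=3$, with rates, for states close to regular Pekar product states. Leopold [L] obtained a norm approximation.

For general states and $d\ge3$, the Theorem is the main result of Gautier [G], whose proof is the only one I know. Following Ammari and Falconi [AF], it conjugates $H$ by the Gross transform and approximates the commutators of the resulting quartic Hamiltonian by compact Wick symbols. It solves the limiting Liouville equation with the superposition principle of [AFS]; see also [AL]. It then undoes the transform with a second classical-limit theorem, taken from [AF]. The classical flow is built from Strichartz estimates.

### What is new

The contribution is the proof. We keep the outline of Ammari and Nier [AN1, AN2]: differentiate the characteristic function, pass to the limit, and identify the limit. Each step becomes elementary.

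1. **No dressing.** The original interaction is cubic. Its commutator with a Weyl operator reduces exactly to three quadratic terms and a scalar. Lemma 1 bounds these terms and also yields both dynamics.
2. **No symbol calculus.** After a momentum cutoff, the quadratic terms converge by dominated convergence in $x$ (Lemma 5).
3. **No superposition principle.** An explicit test function shows that a closed set of bounded energy keeps its mass as it moves with the flow (Lemma 3).

The proof also covers $d=2$. Section 6, which is not needed for the Theorem, replaces (2) by a tightness condition.

Lemma 1 is a version of an estimate of Frank and Schlein [FS, Lemma 10]. Form-boundedness of the interaction goes back to Lieb and Yamazaki [LY]. The logarithm in Lemma 3 is inspired by Crippa and De Lellis [CD]; see also Seis [S].

No result of these papers is used in the proof. We use standard Fock-space identities, the theorems of Bochner and Kolmogorov, and textbook facts about ODEs and quadratic forms.

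## 2. One inequality and the two dynamics

Let $F$ be a function of $x$, and possibly of $k$, with values in a separable Hilbert space. Write $\|F\|$ for its $L^2$ norm in all variables, and
$$
[F]=\|F\|^{1/2}\|\nabla_xF\|^{1/2},\qquad \|F\|_{H^1}^2=\|F\|^2+\|\nabla_xF\|^2 .
$$
Let $P_r$ be the projection onto $x$-frequencies $|p|\le r$. Then
$$
[F]\le\|F\|_{H^1},\qquad [(1-P_r)F]\le r^{-1/2}\|F\|_{H^1}.\tag{3}
$$
Constants $C$ never depend on $\varepsilon$ or $\Lambda$.

**Lemma 1.** *For $g\in L^2$ with $0\le g\le f$, let $T_gF(x)=\int g(k)e^{\pm ikx}F(k,x)\,dk$. Then*
$$
\|T_gF\|\le C[F].
$$
*If $g=0$ on $\{|k|\le r\}$, then also $\|T_gF\|\le\delta_r\|F\|_{H^1}$. Here $C$ and $\delta_r$ are independent of $g$, and $\delta_r\to0$ as $r\to\infty$.*

*Proof.* The Fourier transform of $T_gF$ is $\int g(k)\widehat F(k,p\mp k)\,dk$. For $\lambda>0$, Cauchy–Schwarz in $k$ gives
$$
\|T_gF\|^2\le\kappa\,\big(\lambda\|F\|^2+\|\nabla_xF\|^2\big),\qquad \kappa=\sup_p\int\frac{g(k)^2\,dk}{\lambda+|p-k|^2}.
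$$
Suppose that $g(k)^2\le m(|k|)$ with $m$ nonincreasing. Splitting the integral into the regions $|k|\le|p-k|$ and $|k|>|p-k|$ gives
$$
\kappa\le2\int \frac{m(|k|)}{\lambda+|k|^2}\,dk .
$$
For the first bound take $m(s)=s^{1-d}$, so that $\kappa\le C\lambda^{-1/2}$, and optimize in $\lambda$. For the second take $\lambda=1$ and $m(s)=\max(s,r)^{1-d}$, and use dominated convergence. ∎

Apply the lemma to $\alpha(k)F(x)$ and $\overline{\alpha(k)}F(x)$, and let $g\uparrow f$. This gives the first bound below, and duality gives the second:
$$
\|A_\alpha F\|\le C\|\alpha\|[F],\qquad \|\sigma(u,v)\|+\|\sigma(v,u)\|\le C\|u\|[v].\tag{4}
$$

### The quantum dynamics

Write $\psi\Phi$ for the function $x\mapsto\psi_x\Phi$, and define $a\Phi$ likewise. Put
$$
\|\Phi\|_E^2=\langle\Phi,(1+N_1+H_0)\Phi\rangle=\|\Phi\|^2+\|\psi\Phi\|_{H^1}^2+\|a\Phi\|^2 .
$$
Let $\mathcal H_M$ be the spectral subspace $\{N_1\le M\}$, and let $B=(N_2+\varepsilon)^{1/2}$. Since $(N_2+\varepsilon)a_k=a_kN_2$, we have $\int\|B^{-1}a_k\Phi\|^2dk\le\|\Phi\|^2$.

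With $g=f1_{|k|\le\Lambda}$ and $F\in H^1(\mathbb R^d;\mathcal H)$,
$$
\langle\hat A_\Lambda(x)\Phi,F(x)\rangle=\int g(k)\Big(e^{-ikx}\langle a_k\Phi,F(x)\rangle+e^{ikx}\langle B\Phi,B^{-1}a_kF(x)\rangle\Big)dk .
$$
So Lemma 1 gives, for $\Lambda\ge r$,
$$
\big\|\langle\hat A_\Lambda\Phi,F\rangle\big\|_{L^2_x}\le C\|\Phi\|_E[F],\qquad 
\big\|\langle(\hat A_\Lambda-\hat A_r)\Phi,F\rangle\big\|_{L^2_x}\le 2\delta_r\|\Phi\|_E\|F\|_{H^1}.\tag{5}
$$

Similarly,
$$
\langle\Phi,V_\Lambda\Phi\rangle=2\operatorname{Re}\int\Big\langle B\psi_x\Phi,\int g(k)e^{ikx}B^{-1}a_k\psi_x\Phi\,dk\Big\rangle dx .
$$
For $\Phi\in\mathcal H_M$ we have $\|B\psi\Phi\|\le\sqrt M\|\Phi\|_E$ and $\|\psi\Phi\|\le\sqrt M\|\Phi\|$. Lemma 1 and Young's inequality therefore give
$$
|\langle\Phi,V_\Lambda\Phi\rangle|\le C_M\|\Phi\|^{1/2}\|\Phi\|_E^{3/2}\le\tfrac12\langle\Phi,H_0\Phi\rangle+C_M'\|\Phi\|^2,
$$
$$
|\langle\Phi,(V_\Lambda-V_r)\Phi\rangle|\le C_M\delta_r\|\Phi\|_E^2 .
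$$

Thus on $\mathcal H_M$ the forms $V_\Lambda$ have relative bound $\frac12$, uniformly in $\Lambda$, and converge in form norm to a form $V_\infty$. The KLMN theorem defines the self-adjoint operator $H=H_0+V_\infty$. Norm convergence of the forms implies norm resolvent convergence, and hence strong convergence of the unitary groups, for each fixed $\varepsilon$ [RS, Theorems X.17, VIII.25(c), VIII.21]. Conservation of $H_\Lambda$ and $N_1$ gives
$$
\|e^{-isH_\Lambda/\varepsilon}\Phi\|_E\le C_M\|\Phi\|_E\qquad(\Phi\in\mathcal H_M,\ s\in\mathbb R).\tag{6}
$$

### The classical dynamics

Let $Y(z)=(A_\alpha u,\sigma(u,u))$ and $h_I(z)=\int A_\alpha|u|^2$. For $w=(v,\beta)$,
$$
Y(z)-Y(w)=\big(A_\alpha(u-v)+A_{\alpha-\beta}v,\ \sigma(u-v,u)+\sigma(v,u-v)\big).
$$
By (4), $Y$ and $h_I$ are uniformly continuous for the norm of $\mathcal Z$ on $\mathcal Z_1$-bounded sets.

A curve $z(s)$ is a mild solution of (1) when $w(s)=S_{-s}z(s)$ solves
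$$
\dot w=X_s(w),\qquad X_s(z):=-iS_{-s}Y(S_sz).
$$
The number $\langle u-v,A_\alpha(u-v)\rangle$ is real, and $S_s$ preserves both norms. Hence (4) gives
$$
\|X_s(z)\|\le C\|z\|_1^2,\qquad 
|\operatorname{Re}\langle z-w,X_s(z)-X_s(w)\rangle|\le C(\|z\|_1+\|w\|_1)\|z-w\|^2 .\tag{7}
$$

**Lemma 2.** *Each $z\in\mathcal Z_1$ is the initial value of a unique mild solution $s\mapsto\phi_sz$ in $C(\mathbb R;\mathcal Z_1)$. If $K$ is $\mathcal Z_1$-bounded, then so is $\bigcup_s\phi_sK$, and*
$$
\|\phi_sz-\phi_sw\|\le e^{C_K|s|}\|z-w\|\qquad(z,w\in K).
$$

*Proof.* For solutions that are locally bounded in $\mathcal Z_1$, (7) and Gronwall's lemma give uniqueness. They also give the last inequality once the uniform bound is known.

For existence, let $\Pi_r=P_r\oplus1$ and replace $Y$ by $\Pi_rY$ in (1). This is a smooth Hamiltonian ODE on the Hilbert space $\Pi_r\mathcal Z$. It conserves $\|u\|$ and $h=\|\nabla u\|^2+\|\alpha\|^2+h_I$. By (4),
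$$
|h_I|\le C\|\alpha\|\|u\|^{3/2}\|\nabla u\|^{1/2}\le\tfrac12\big(\|\nabla u\|^2+\|\alpha\|^2\big)+C\|u\|^6 .
$$
So the solution $z_r$ starting at $\Pi_rz$ is global, and $\|z_r(s)\|_1$ is bounded in terms of $\|z\|_1$ alone. For $r'>r$,
$$
\tfrac12\tfrac{d}{ds}\|z_{r'}-z_r\|^2=\operatorname{Im}\langle z_{r'}-z_r,Y(z_{r'})-Y(z_r)\rangle+\operatorname{Im}\langle(1-\Pi_r)z_{r'},Y(z_r)\rangle .
$$
The right side has modulus at most $C_z(\|z_{r'}-z_r\|^2+r^{-1})$. Hence $z_r$ converges locally uniformly in $\mathcal Z$. The limit $z(s)$ is a mild solution with the same bound.

Lower semicontinuity gives $h(z(s))\le h(z)$. Solving backwards from $z(s)$ and using uniqueness gives equality. Thus $\|z(s)\|_1$ is continuous in $s$. Since $z(s)$ is weakly continuous in $\mathcal Z_1$, it is strongly continuous there. ∎

The maps $\phi_s$ form a group, so they are bi-Lipschitz on $\mathcal Z_1$-bounded sets. In particular they are Borel, and they preserve the class of sets that are closed in $\mathcal Z$ and bounded in $\mathcal Z_1$.

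## 3. Solutions of the Liouville equation follow the flow

Let $\mathcal D=\mathcal S(\mathbb R^d)\oplus C_c^\infty(\mathbb R^d\setminus\{0\})$. This space is invariant under $S_s$. By Gram–Schmidt, fix an orthonormal basis $(\eta_j)\subset\mathcal D$ of $\mathcal Z$ whose span is dense in $\mathcal Z_1$.

For a function $F(s,z)$ put $LF=\partial_sF+D_zF[X_s(z)]$, where $D_z$ is the real derivative.

**Lemma 3.** *Let $(\nu_s)_{s\in\mathbb R}$ be a measurable family of Borel probability measures on $\mathcal Z$ with $\sup_s\int\|z\|_1^2\,d\nu_s<\infty$. Suppose that*
$$
\int F(t,z)\,d\nu_t-\int F(0,z)\,d\nu_0=\int_0^t\!\!\int LF\,d\nu_s\,ds\qquad(t\in\mathbb R)\tag{8}
$$
*for all $F=e_\xi$ with $\xi\in\mathcal D$. Then $\nu_t=(\tilde\phi_t)_\#\nu_0$, where $\tilde\phi_t=S_{-t}\phi_t$.*

*Proof.* **Step 1: (8) holds for every $F\in C^1(\mathbb R\times\mathcal Z)$ with bounded derivative.**

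Let $\pi_m$ be the orthogonal projection onto the span of $\eta_1,\dots,\eta_m$. For $F=\Theta(s,\pi_mz)$ with $\Theta\in C_c^\infty(\mathbb R\times\pi_m\mathcal Z)$, (8) follows from Fourier inversion on $\pi_m\mathcal Z$ and the product rule in $s$. Cutting off and mollifying extends it to $\Theta\in C^1$ with bounded derivative. For general $F$, apply this to $F(s,\pi_mz)$ and let $m\to\infty$.

In both limits the functions and their derivatives converge pointwise, and the derivatives stay uniformly bounded. Dominated convergence applies because $\|X_s(z)\|\le C\|z\|_1^2$.

**Step 2: a moving set keeps its mass.**

Let $K\ne\emptyset$ be closed in $\mathcal Z$ and bounded in $\mathcal Z_1$. Choose a dense sequence $(w_j)$ in $K$ and put $w_j(s)=\tilde\phi_sw_j$. For $R\ge e$ define
$$
F_j(s,z)=\log\big(1+R\|z-w_j(s)\|^2\big).
$$
These functions are $C^1$ with bounded derivative. By (7) and Lemma 2,
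$$
|LF_j|=\frac{2R\,\big|\operatorname{Re}\langle z-w_j(s),X_s(z)-X_s(w_j(s))\rangle\big|}{1+R\|z-w_j(s)\|^2}\le C_K(1+\|z\|_1),
$$
with $C_K$ independent of $j$, $s$ and $R$.

Consider the smoothed minimum
$$
F^{(n)}=-\frac1n\log\sum_{j\le n}e^{-nF_j}.
$$
At each point its derivative is a convex combination of the derivatives of the $F_j$. So $F^{(n)}$ is admissible in (8), and $LF^{(n)}$ obeys the same bound. Also $0\le\min_{j\le n}F_j-F^{(n)}\le(\log n)/n$. Therefore $|F^{(n)}|\le F_1+1$ and
$$
F^{(n)}(s,z)\to\log\big(1+R\,d_s(z)^2\big),\qquad d_s(z):=\operatorname{dist}(z,\tilde\phi_sK).
$$
Insert $F^{(n)}$ in (8) and let $n\to\infty$. We obtain
$$
\Big|\int\log(1+Rd_t^2)\,d\nu_t-\int\log(1+Rd_0^2)\,d\nu_0\Big|\le C_K'|t|,
$$
with $C'_K$ independent of $R$.

Divide by $\log R$ and let $R\to\infty$. The quotient $\log(1+Rd_s^2)/\log R$ tends to $1_{\{d_s>0\}}$ and is dominated by $1+d_s^2$. Since $K$ and $\tilde\phi_tK$ are closed, we conclude that
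$$
\nu_t(\tilde\phi_tK)=\nu_0(K).
$$

Given a closed set $E\subset\mathcal Z$, take $K=\tilde\phi_t^{-1}(E\cap\{\|z\|_1\le n\})$ and let $n\to\infty$. This shows that $\nu_t$ and $(\tilde\phi_t)_\#\nu_0$ agree on closed sets, so they are equal. ∎

## 4. Limits of expectations

We represent $\rho_\varepsilon=\sum_j\lambda_j|\Phi_j\rangle\langle\Phi_j|$ by the unit vector $\Psi_\varepsilon=(\sqrt{\lambda_j}\,\Phi_j)_j$ in a countable direct sum of copies of $\mathcal H$. All operators act componentwise, so the estimates of Section 2 are unchanged, and we keep the same notation.

By Markov's inequality with $n\to\infty$, (2) implies
$$
\Psi_\varepsilon\in\mathcal H_M,\qquad\|\Psi_\varepsilon\|=1,\qquad\|\Psi_\varepsilon\|_E\le C_0.\tag{9}
$$

We use the standard bound $\|\hat\ell_\xi\Phi\|\le\sqrt2\|\xi\|\|\Phi\|_E$ and the Weyl relation
$$
W(\xi)W(\eta)=e^{-\frac{i\varepsilon}2\operatorname{Im}\langle\xi,\eta\rangle}W(\xi+\eta).
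$$
We also use the shift identities: with $\zeta=(v,\beta)=i\xi/\sqrt2$,
$$
\psi_xW(\xi)=W(\xi)\big(\psi_x+\varepsilon v(x)\big),\qquad a_kW(\xi)=W(\xi)\big(a_k+\varepsilon\beta(k)\big).\tag{10}
$$
They imply $\|W(\xi)\Phi\|_E\le\|\Phi\|_E+\varepsilon\|\xi\|_1\|\Phi\|$.

The next lemma collects basic facts about Wigner measures; compare [AN1].

**Lemma 4.** *Assume (9). The functions $G_\varepsilon(\xi)=\langle\Psi_\varepsilon,W(\xi)\Psi_\varepsilon\rangle$ satisfy*
$$
|G_\varepsilon(\xi)-G_\varepsilon(\eta)|\le(2C_0+\|\eta\|)\|\xi-\eta\|.\tag{11}
$$
*Suppose that they converge pointwise to $G$ along a sequence $\varepsilon\to0$. Then:*

*(a) $G(\xi)=\int e_\xi\,d\mu$ for a unique Borel probability measure $\mu$ on $\mathcal Z$, and $\int\|z\|_1^2\,d\mu\le C_0^2$.*

*(b) If $\Phi_\pm=W(\pm\xi/2)\Psi_\varepsilon$, and at least one of $\eta,\theta\in\mathcal Z$ lies in $L^2\oplus0$, then*
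$$
\langle\hat\ell_\eta\Phi_-,\hat\ell_\theta\Phi_+\rangle\to\int e_\xi\,\ell_\eta\ell_\theta\,d\mu .
$$

*Proof.* The bound (11) follows from the Weyl relation and $\|(W(\xi-\eta)-1)\Psi_\varepsilon\|\le\|\hat\ell_{\xi-\eta}\Psi_\varepsilon\|$.

(a) The function $G$ is continuous and $G(0)=1$. It is positive definite, because
$$
\sum_{i,j}\bar\lambda_i\lambda_jG(\xi_j-\xi_i)=\lim\Big\|\sum_j\lambda_jW(\xi_j)\Psi_\varepsilon\Big\|^2 .
$$
The theorems of Bochner and Kolmogorov give a unique law $\mu$ for the coordinates $(\langle\eta_j,z\rangle)_j\in\mathbb C^{\mathbb N}$ that represents $G$ on the span of the $\eta_j$.

For $\eta$ in this span and $\tau\neq0$,
$$
\int2\tau^{-2}(1-\cos\tau\ell_\eta)\,d\mu\le\liminf\|\hat\ell_\eta\Psi_\varepsilon\|^2 .
$$
Let $\tau\to0$ by Fatou's lemma, and add the same inequality for $i\eta$. Since $\hat\ell_\eta^2+\hat\ell_{i\eta}^2=2c^*(\eta)c(\eta)+\varepsilon\|\eta\|^2$, we get
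$$
\int|\langle\eta,z\rangle|^2d\mu\le\liminf\|c(\eta)\Psi_\varepsilon\|^2 .
$$
Summing over $\eta=\eta_j$ shows that $\mu$ is carried by $\ell^2\cong\mathcal Z$. By continuity $\mu$ represents $G$ everywhere, so the last inequality holds for all $\eta\in\mathcal Z$.

Now sum it over $\eta=J\eta_j$, where $J=(1-\Delta)^{1/2}\oplus1$. The $\eta_j$ span a core for $J$, so the left sides add up to $\int\|z\|_1^2d\mu$. The right sides add up to at most $C_0^2$.

(b) By complex conjugation we may assume $\theta\in L^2\oplus0$. The Weyl relation gives
$$
\Gamma_\varepsilon(\tau,\tau'):=\langle W(-\tau\eta)\Phi_-,W(\tau'\theta)\Phi_+\rangle\to G(\xi+\tau\eta+\tau'\theta).
$$
The limit is $C^2$ by (a). Moreover,
$$
|\partial_\tau^2\Gamma_\varepsilon|\le\|\hat\ell_\eta\Phi_-\|\,\|\hat\ell_\eta W(\tau'\theta)\Phi_+\|,\qquad
|\partial_{\tau'}^2\partial_\tau\Gamma_\varepsilon|\le\|\hat\ell_\eta\Phi_-\|\,\|\hat\ell_\theta^{\,2}\Phi_+\| .
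$$
Both right sides are locally bounded, uniformly in $\varepsilon$. Indeed, Weyl operators shift field operators by scalars of order $\varepsilon$, and $\|\hat\ell_\theta^{\,2}\Psi_\varepsilon\|\le C_\theta\|(N_1+1)\Psi_\varepsilon\|\le C_\theta(M+1)$.

By Taylor's formula, pointwise convergence together with a locally uniform bound on second derivatives implies convergence of first derivatives. Apply this to $\Gamma_\varepsilon$ in $\tau$, and then to $\partial_\tau\Gamma_\varepsilon$ in $\tau'$. The resulting convergence of $\partial_{\tau'}\partial_\tau\Gamma_\varepsilon(0,0)$ is the claim. ∎

For $\zeta=(v,\beta)\in\mathcal D$, define
$$
q_\zeta(z)=\int\big(A_\beta|u|^2+\bar vA_\alpha u+v\bar uA_\alpha\big)dx=2\operatorname{Re}\langle\zeta,Y(z)\rangle .
$$
Its quantum counterpart is the form
$$
Q_{\zeta,\Lambda}(\Phi,\Phi')=\int\Big(A_\beta\langle\psi_x\Phi,\psi_x\Phi'\rangle+\bar v\,\langle\hat A_\Lambda\Phi,\psi_x\Phi'\rangle+v\,\langle\psi_x\Phi,\hat A_\Lambda\Phi'\rangle\Big)dx .
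$$
By (4) and (5),
$$
|Q_{\zeta,\Lambda}(\Phi,\Phi')|\le C\|\zeta\|\,\|\Phi\|_E\|\Phi'\|_E.\tag{12}
$$

**Lemma 5.** *In the situation of Lemma 4, let $\Lambda=\Lambda_\varepsilon\to\infty$. Then $Q_{\zeta,\Lambda}(\Phi_-,\Phi_+)\to\int e_\xi\,q_\zeta\,d\mu$.*

*Proof.* Define $Q^r$ by replacing $\psi\Phi_\pm$ with $P_r\psi\Phi_\pm$, and $\hat A_\Lambda$ with $\hat A_r$, in $Q_{\zeta,\Lambda}(\Phi_-,\Phi_+)$. By (3), (4) and (5), for $\Lambda\ge r$,
$$
|Q_{\zeta,\Lambda}(\Phi_-,\Phi_+)-Q^r|\le C(r^{-1/2}+\delta_r)\|\zeta\|\,\|\Phi_-\|_E\|\Phi_+\|_E .
$$
The right side tends to zero as $r\to\infty$, uniformly in $\varepsilon$.

Fix $r$. We have $(P_r\psi\Phi)(x)=\psi(\chi_r(\cdot-x))\Phi$, where $\chi_r\in L^2$ is the real, even convolution kernel of $P_r$. Since $\sqrt2\,c(\eta)=\hat\ell_\eta+i\hat\ell_{i\eta}$, the integrand of $Q^r$ at each $x$ is a finite linear combination of the expressions in Lemma 4(b).

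This integrand is bounded by a constant, independent of $x$ and $\varepsilon$, times $|A_\beta(x)|+|v(x)|$. The bound is integrable because $A_\beta$ and $v$ are Schwartz functions. Dominated convergence and Fubini's theorem give
$$
Q^r\to\int e_\xi(z)\,q_\zeta\big(P_ru,1_{|k|\le r}\alpha\big)\,d\mu(z)\qquad(\varepsilon\to0).
$$
Finally let $r\to\infty$. Since $q_\zeta$ is a continuous quadratic form on $\mathcal Z_1$, Lemma 4(a) justifies dominated convergence once more. ∎

## 5. Proof of the Theorem

Fix $t$ and a sequence along which $\rho_\varepsilon\to\mu_0$. Lemma 4(a) gives $\mu_0(\mathcal Z_1)=1$.

Choose finite cutoffs $\Lambda=\Lambda_\varepsilon\ge1/\varepsilon$ so large that
$$
\|(e^{-itH_\Lambda/\varepsilon}-e^{-itH/\varepsilon})\Psi_\varepsilon\|\le\varepsilon.\tag{13}
$$
Put $\Psi_\varepsilon(s)=e^{-isH_\Lambda/\varepsilon}\Psi_\varepsilon$. By (6), these vectors satisfy (9) with a constant independent of $s$. Define
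$$
G_\varepsilon(s,\xi)=\langle\Psi_\varepsilon(s),W(S_s\xi)\Psi_\varepsilon(s)\rangle,
$$
and recall that $W(S_s\xi)=e^{-isH_0/\varepsilon}W(\xi)e^{isH_0/\varepsilon}$.

**Step 1: an exact formula for the derivative.**

For finite $\Lambda$, the operator $V_\Lambda$ on $\mathcal H_M$ is bounded from the norm $\|\cdot\|_E$ to the norm $\|\cdot\|$. The curve $\Psi_\varepsilon(s)$ is continuous in $\|\cdot\|_E$. By Duhamel's formula, $e^{isH_0/\varepsilon}\Psi_\varepsilon(s)$ is therefore $C^1$. Writing $\Psi=\Psi_\varepsilon(s)$ and $W=W(S_s\xi)$, we obtain
$$
\partial_sG_\varepsilon(s,\xi)=\frac i\varepsilon\big(\langle V_\Lambda\Psi,W\Psi\rangle-\langle W^*\Psi,V_\Lambda\Psi\rangle\big).
$$

Let $\xi\in\mathcal D$, and take $\varepsilon$ so small that $\operatorname{supp}\xi_2\subset\{|k|\le\Lambda\}$. Put
$$
\zeta_s=(v,\beta)=iS_s\xi/\sqrt2,\qquad U=W(S_s\xi/2),\qquad \Phi_\pm=U^{\pm1}\Psi .
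$$
Consider the cubic polynomial
$$
p(\tau)=\int\big\langle(\psi_x+\tau v)\Phi_-,\,(\hat A_\Lambda+\tau A_\beta)(\psi_x+\tau v)\Phi_+\big\rangle\,dx,\qquad\tau\in\mathbb R.
$$
The integral converges absolutely, because $\Psi$ lies in the form domain of $(1+N_1)(1+N_2)$ and Weyl operators preserve this domain. The linear coefficient of $p$ is $Q_{\zeta_s,\Lambda}(\Phi_-,\Phi_+)$. Its cubic coefficient is $h_I(\zeta_s)G_\varepsilon(s,\xi)$.

We have $(\Psi,W\Psi)=(U\Phi_-,U\Phi_+)$ and $(W^*\Psi,\Psi)=(U^*\Phi_-,U^*\Phi_+)$. By (10), the two scalar products in $\partial_sG_\varepsilon$ equal $p(\varepsilon/2)$ and $p(-\varepsilon/2)$. The even powers cancel, leaving
$$
\partial_sG_\varepsilon(s,\xi)=i\,Q_{\zeta_s,\Lambda}(\Phi_-,\Phi_+)+\frac{i\varepsilon^2}{4}\,h_I(\zeta_s)\,G_\varepsilon(s,\xi).\tag{14}
$$

**Step 2: passage to the limit.**

By (12), for each $\xi\in\mathcal D$ the right side of (14) is bounded uniformly in $s$ and small $\varepsilon$. By this bound, (11) and a diagonal argument, every subsequence has a further subsequence along which $G_\varepsilon$ converges pointwise on $\mathbb R\times\mathcal Z$ to a continuous function $G$.

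Lemma 4(a) gives the Wigner measure $\mu_s$ of $\Psi_\varepsilon(s)$ along this subsequence. Put $\nu_s=(S_{-s})_\#\mu_s$. Then
$$
\nu_0=\mu_0,\qquad G(s,\xi)=\int e_\xi\,d\nu_s,\qquad\sup_s\int\|z\|_1^2\,d\nu_s<\infty .
$$
Since $G$ is continuous, the monotone class theorem shows that $s\mapsto\nu_s$ is measurable.

By Lemma 5, for each $s$ the right side of (14) converges to
$$
i\int e_{S_s\xi}\,q_{\zeta_s}\,d\mu_s
=\int i\sqrt2\operatorname{Re}\langle\xi,X_s(z)\rangle\,e_\xi(z)\,d\nu_s(z)
=\int Le_\xi\,d\nu_s .
$$
Integrating (14) in $s$ and using dominated convergence gives (8) for $F=e_\xi$.

**Step 3: conclusion.**

Lemma 3 yields $\mu_t=(\phi_t)_\#\mu_0$. This limit does not depend on the subsequence. By (13), $\rho_\varepsilon(t)\to(\phi_t)_\#\mu_0$ along the original sequence.

Finally, suppose that $\mathscr M(\rho_\varepsilon)=\{\mu_0\}$. By (11) and Lemma 4(a), every sequence $\varepsilon\to0$ has a subsequence along which $\rho_\varepsilon$ converges, necessarily to $\mu_0$. Hence $\rho_\varepsilon\to\mu_0$, and so $\rho_\varepsilon(t)\to(\phi_t)_\#\mu_0$, along every sequence. Thus $\mathscr M(\rho_\varepsilon(t))=\{(\phi_t)_\#\mu_0\}$. ∎

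## 6. Complement: moment bounds are unnecessary

Assumption (2) excludes coherent states with a nonzero particle component. The following extension covers those centered in $\mathcal Z_1$.

**Corollary.** *Suppose that $\rho_\varepsilon\to\mu_0$ along a sequence, and that*
$$
\sup_\varepsilon\operatorname{Tr}\rho_\varepsilon1_{\{N_1+H_0>R\}}\to0\qquad(R\to\infty).
$$
*Then $\mu_0(\mathcal Z_1)=1$ and $\rho_\varepsilon(t)\to(\phi_t)_\#\mu_0$ for every $t$.*

*Proof.* For large integers $R$, let $\Psi_\varepsilon^R$ be the normalization of $1_{\{N_1+H_0\le R\}}\Psi_\varepsilon$. These states satisfy (2) with $M=R$, and $\gamma_R:=\sup_\varepsilon\|\Psi_\varepsilon-\Psi^R_\varepsilon\|\to0$. Any subsequence has a further one along which each $\Psi_\varepsilon^R$ has a Wigner measure $\mu^R$.

For a finite sum $F=\sum\lambda_je_{\xi_j}$, the Weyl relation gives $\|\sum\lambda_jW(\xi_j)\Psi_\varepsilon\|\to\|F\|_{L^2(\mu_0)}$, and likewise for $\Psi_\varepsilon^R$. Cauchy–Schwarz then gives
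$$
\Big|\int F\,d\mu_0-\int F\,d\mu^R\Big|\le\gamma_R\big(\|F\|_{L^2(\mu_0)}+\|F\|_{L^2(\mu^R)}\big).
$$
Such sums are dense in $L^2(\mu_0+\mu^R)$, so this holds for every bounded Borel function $F$.

Taking $F=1_{\mathcal Z_1}$ and letting $R\to\infty$ gives $\mu_0(\mathcal Z_1)=1$. Taking $F=e_\xi\circ\phi_t$ and applying the Theorem to $\Psi_\varepsilon^R$ gives
$$
\limsup_{\varepsilon\to0}\Big|\operatorname{Tr}\rho_\varepsilon(t)W(\xi)-\int e_\xi\circ\phi_t\,d\mu_0\Big|\le4\gamma_R .
$$
Let $R\to\infty$. ∎

## References

- **[AF]** Z. Ammari, M. Falconi, *Bohr's correspondence principle for the renormalized Nelson model*, SIAM J. Math. Anal. 49 (2017), 5031–5095.
- **[AFS]** Z. Ammari, S. Farhat, V. Sohinger, *Almost sure existence of global solutions for general initial value problems*, Adv. Math. 453 (2024), 109805.
- **[AL]** Z. Ammari, Q. Liard, *On uniqueness of measure-valued solutions to Liouville's equation of Hamiltonian PDEs*, Discrete Contin. Dyn. Syst. 38 (2018), 723–748.
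- **[AN1]** Z. Ammari, F. Nier, *Mean field limit for bosons and infinite dimensional phase-space analysis*, Ann. Henri Poincaré 9 (2008), 1503–1574.
- **[AN2]** Z. Ammari, F. Nier, *Mean field propagation of infinite-dimensional Wigner measures with a singular two-body interaction potential*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 155–220.
- **[CD]** G. Crippa, C. De Lellis, *Estimates and regularity results for the DiPerna–Lions flow*, J. Reine Angew. Math. 616 (2008), 15–46.
- **[FS]** R. L. Frank, B. Schlein, *Dynamics of a strongly coupled polaron*, Lett. Math. Phys. 104 (2014), 911–929.
- **[G]** R. Gautier, *Wigner measure approach to the derivation of the Landau-Pekar equations in the mean-field limit*, arXiv:2509.20043.
- **[GW]** M. Griesemer, A. Wünsch, *Self-adjointness and domain of the Fröhlich Hamiltonian*, J. Math. Phys. 57 (2016), 021902.
- **[L]** N. Leopold, *Norm approximation for the Fröhlich dynamics in the mean-field regime*, arXiv:2207.01598.
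- **[LMS]** N. Leopold, D. Mitrouskas, R. Seiringer, *Derivation of the Landau–Pekar equations in a many-body mean-field limit*, Arch. Ration. Mech. Anal. 240 (2021), 383–417.
- **[LY]** E. H. Lieb, K. Yamazaki, *Ground-state energy and effective mass of the polaron*, Phys. Rev. 111 (1958), 728–733.
- **[RS]** M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I and II, Academic Press.
- **[S]** C. Seis, *A quantitative theory for the continuity equation*, arXiv:1602.02931.
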